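\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{OBS}[THM]{Observation}
\newtheorem{CLAIM}{Claim}
\theoremstyle{remark}
\newtheorem{RRULE}{Reduction Rule}
\newenvironment{proofofclaim}{\noindent\textsc{Proof of the Claim:}}{\hfill$\Diamond$\medskip}

\newcommand\dist{\operatorname{dist}}
\newcommand\dhd{\textsc{Distance-hereditary Vertex Deletion}}
\newcommand\sdhd{\textsc{DH Vertex Deletion}}

\begin{document}
\title[A simple kernel for distance-hereditary vertex deletion]{A simple polynomial kernel for\\ distance-hereditary vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distance-hereditary graphs are the graphs in which every induced path is a shortest path. In \dhd, one has to decide whether a given graph becomes distance-hereditary after removing at most $k$ vertices. Kim and Kwon (WADS~2017) proved that this problem has a polynomial kernel. Their proof uses biclique separators, approximation algorithms for two cut problems, split decompositions, and eight reduction rules. We give a short proof of their theorem. We round a linear program by growing balls, and then apply two reduction rules to the layers of shortest paths between vertices of an approximate solution. The kernel has $O(k^{19})$ vertices, and a better choice of the radii lowers this to $O(k^{13}\log^6k)$.
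\end{abstract}
\maketitle

\section{Introduction}

A vertex deletion problem asks how many vertices must be removed from a graph to reach a prescribed class. Such problems are NP-hard for all non-trivial hereditary classes~\cite{LY}, and one would like to know when an instance can at least be shrunk efficiently. Classes of bounded rank-width are natural targets, since they contain dense graphs and yet many hard problems are tractable on them~\cite{CMR}.

The graphs of rank-width at most $1$ are the \emph{distance-hereditary} graphs~\cite{Oum}, that is, the graphs whose connected induced subgraphs all preserve distances. We call $X\subseteq V(G)$ a \emph{DH-modulator} of $G$ if $G-X$ is distance-hereditary, and we consider the following problem.

\vskip 0.2cm
\noindent
\fbox{\parbox{0.97\textwidth}{
\dhd\ (\sdhd)\\
\textbf{Input:} A graph $G$ and an integer $k\ge 0$\\
\textbf{Parameter:} $k$\\
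\textbf{Question:} Is there a \emph{solution}, that is, a DH-modulator $X$ with $\abs{X}\le k$?}}
\vskip 0.2cm

A \emph{polynomial kernel} is a polynomial-time algorithm that turns $(G,k)$ into an equivalent instance whose size and parameter are bounded by a polynomial in $k$. Eiben, Ganian, and Kwon~\cite{EGK} solved \sdhd\ in time $2^{O(k)}n^{O(1)}$ on $n$-vertex graphs and asked for a polynomial kernel. Kim and Kwon~\cite{KK} found one with $O(k^{30}\log^5k)$ vertices. An improvement described in their journal version gives $O(k^{20}\log^{15}k)$ vertices; see~\cite[Section~3]{TsurT}. Smaller kernels are known for deletion to subclasses such as Ptolemaic graphs~\cite{TsurP}, but we know of no other proof for distance-hereditary graphs.

The proof in~\cite{KK} has two halves. The first finds an approximate solution by enumerating maximal bicliques, splitting the graph recursively with an approximation algorithm for balanced separators, and putting the bicliques back with an approximation algorithm for \textsc{Vertex Multicut}. The later $O(\log^3 n)$-approximation of Agrawal et al.~\cite{ALMSZ} also recurses on bicliques and separators. The second half applies eight reduction rules. Their analysis rests on canonical split decompositions, on a theorem of Gioan and Paul about inserting a vertex into such a decomposition, and on a long case analysis. Finally, the algorithm of~\cite{EGK} is called to remove a factor $\log n$.

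\subsection*{Our Contribution}

We give a short proof of the theorem of Kim and Kwon, with a smaller bound.

\begin{THM}\label{thm:main}
\sdhd\ has a polynomial kernel with $O(k^{19})$ vertices.
\end{THM}

The proof relies on three classical results only: the list of forbidden induced subgraphs for distance-hereditary graphs, the sunflower lemma, and the ellipsoid method. Each half of the earlier proof is replaced by one observation.

First, suppose that a graph has no forbidden subgraph on at most six vertices, and use a fractional solution as vertex lengths. Then \emph{every ball of radius less than $\frac12$ is distance-hereditary}. Cutting out balls one after another gives a DH-modulator of size $O(k^2)$ in Section~\ref{sec:approx}. In Section~\ref{sec:frame} we repeat this to obtain a DH-modulator $S$ such that any two vertices $x,y\in S$ that a solution leaves undeleted can be added to $G-S$ without creating a forbidden subgraph.

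Second, \emph{the induced paths from $x$ to $y$ in a distance-hereditary graph all run through one sequence of layers, with all edges present between consecutive layers}. A vertex of a large layer can therefore be bypassed, and Section~\ref{sec:irrelevant} discards everything except the small layers and a protected set of $O(k^6)$ vertices. Section~\ref{sec:layers} shortens long sequences of layers, much as one suppresses vertices of degree two for \textsc{Feedback Vertex Set}. We count the remaining vertices in Section~\ref{sec:total}, and improve the bound in Section~\ref{sec:conclusion}.

Several ingredients come from earlier work. The linear program, the removal of its heavy vertices, and good modulators appear in~\cite{KK}, which builds on the work of Jansen and Pilipczuk~\cite{JP} on chordal graphs. Our second rule is a counterpart of the rule in~\cite{KK} that shortens a sequence of separator bags. Ball growing is due to Leighton and Rao~\cite{LR} and Garg, Vazirani, and Yannakakis~\cite{GVY}, and was applied to feedback sets in~\cite{ENSZ}. Section~\ref{sec:frame} combines the redundant solutions of Agrawal, Misra, Saurabh, and Zehavi~\cite{AMSZ}, the treatment of small forbidden subgraphs by Fomin, Saurabh, and Villanger~\cite{FSV}, and the standard device of enforcing a pair by a gadget (see~\cite{JP,TsurT}). We prove what we need from these sources.

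\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For $A\subseteq V(G)$, the set $N_G(A)$ consists of the vertices outside $A$ with a neighbor in $A$, and $N_G[A]:=A\cup N_G(A)$. A set $A$ is \emph{complete} to a disjoint set $B$ if all edges between them are present. A set $M$ is a \emph{module} if $M$ is complete to $N_G(M)$. The \emph{length} of a path is its number of edges. A vertex set is \emph{$P_4$-free} if no four of its vertices induce a path. For vertex weights $w$ and a vertex set or subgraph $F$, we write $w(F)$ for the total weight of its vertices.

\subsection{Distance-hereditary graphs}

By definition, the class of distance-hereditary graphs is closed under induced subgraphs, and every induced path in such a graph is a shortest path. In particular, we have the following.

\begin{OBS}\label{obs:apex}
If a vertex $v$ is adjacent to both ends of an induced path $P$ of length at least $3$ in $G$, then $G[V(P)\cup\{v\}]$ is not distance-hereditary.
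\end{OBS}

The \emph{house} is a $5$-cycle with one chord, the \emph{gem} is a four-vertex path together with a vertex adjacent to all four, and the \emph{domino} is a $6$-cycle with a chord between two opposite vertices. An \emph{obstruction} of $G$ is an induced subgraph that is a house, a gem, a domino, or a cycle of length at least $5$. It is \emph{small} if it has at most six vertices. Any other obstruction is an induced cycle of length at least $7$, which we call a \emph{long hole}.

\begin{THM}[Bandelt and Mulder~\cite{BM}]\label{thm:BM}
The distance-hereditary graphs are exactly the graphs without an obstruction.
\end{THM}

Obstructions have minimum degree at least $2$. By inspection, a module of an obstruction that has at least two vertices is either the whole vertex set or the four-vertex path of a gem, and so it is not $P_4$-free. This gives our second observation.

\begin{OBS}\label{obs:module}
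An obstruction of $G$ has at most one vertex in each $P_4$-free module of $G$.
\end{OBS}

\subsection{Layers}

Let $x$ and $y$ be vertices at finite distance $d$ in a graph $H$. The \emph{layers} from $x$ to $y$ are the sets
\[L_i:=\{v\in V(H):\dist_H(x,v)\le i\text{ and }\dist_H(v,y)\le d-i\}\qquad(0\le i\le d).\]
By the triangle inequality, both inequalities are equalities for $v\in L_i$. Thus the layers partition the set of vertices on shortest paths from $x$ to $y$, and no edge joins $L_i$ to $L_j$ when $\abs{i-j}\ge2$. The next lemma is a form of the well-known structure of distance levels in distance-hereditary graphs~\cite{BM}.

\begin{LEM}\label{lem:layers}
If $H$ is distance-hereditary, then the following hold for $0\le i<j\le d$.
\begin{enumerate}[(a)]
\item $L_i$ is complete to $L_{i+1}$.
\item Every induced path from $L_i$ to $L_j$ consists of one vertex from each of $L_i,\ldots,L_j$, in this order. Hence every path from $L_i$ to $L_j$ meets all of these layers.
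\end{enumerate}
\end{LEM}
\begin{proof}
(a) Let $u\in L_i$ and $v\in L_{i+1}$. Take shortest paths from $x$ to $u$, from $u$ to $y$, and from $v$ to $y$. Their vertices induce a connected subgraph, which therefore contains a path of length $i+1$ from $x$ to $v$. The vertex before $v$ on this path is at distance $i$ from $x$ in $H$, and $u$ is the only such vertex in the subgraph.

(b) By (a), the ends of the path are at distance $j-i$, so the path has length $j-i$. The vertex reached after $t$ steps is within distance $i+t$ of $x$ and within distance $d-i-t$ of $y$, so it lies in $L_{i+t}$.
\end{proof}

\subsection{Hitting small sets}

A \emph{sunflower} is a family of sets whose pairwise intersections all equal one set, the \emph{core}. The sunflower lemma~\cite{ER} states that a family of more than $s!\,(p-1)^s$ sets of size $s$ contains a sunflower with $p$ members, and its proof finds one in polynomial time. We use a standard consequence; see~\cite{FSV}.

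\begin{LEM}\label{lem:sunflower}
Given $k\ge1$ and a family $\mathcal F$ of sets of size at most $6$, one can find in polynomial time a subfamily $\mathcal F'$ of $O(k^6)$ sets such that every set of size at most $k$ that meets all members of $\mathcal F'$ meets all members of $\mathcal F$.
\end{LEM}
\begin{proof}
While more than $6!\,(k+1)^6$ sets have the same size, find a sunflower with $k+2$ members and discard one member. A set of size at most $k$ that meets the other $k+1$ members meets the core, and hence the discarded member.
\end{proof}

\section{Approximation algorithm}\label{sec:approx}

In this section we find an approximate solution that avoids a prescribed set of vertices.

\begin{THM}\label{thm:approx}
Given an instance $(G,k)$ and a set $U\subseteq V(G)$, one can in polynomial time either certify that no solution is disjoint from $U$, or find a DH-modulator disjoint from $U$ with at most $16k^2+6k$ vertices.
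\end{THM}

A \emph{fractional modulator} of $G$ is a function $w:V(G)\to\mathbb Q_{\ge0}$ with $w(F)\ge1$ for every obstruction $F$. Given $w$ and a root $r\in V(G)$, let $\delta(v)$ be the minimum weight of a path from $r$ to $v$, both ends included, and let $\delta(v):=\infty$ if there is no such path. The next lemma is the key step. Its use of the triangle inequality is related to a remark in the conclusion of~\cite{KK}, on neighbors of a vertex $v$ that are within distance two in $G-v$.

\begin{LEM}\label{lem:ball}
Let $w$ be a fractional modulator of a graph $G$ without small obstructions. For every root $r$, the set $B:=\{v:\delta(v)<\frac12\}$ induces a distance-hereditary graph.
\end{LEM}
\begin{proof}
Order $B$ as Dijkstra's algorithm does, so that each $v\in B$ is reached from $r$ by a path $P_v$ of weight $\delta(v)$ whose other vertices precede $v$. Suppose that the lemma fails, and let $v$ be the first vertex that forms an obstruction $F$ with earlier vertices. The vertices before $v$ induce a connected distance-hereditary graph $H$.

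Since $F$ is a long hole, $F-v$ is an induced path of length at least $5$ in $H$, so its ends $s$ and $t$ satisfy $\dist_H(s,t)\ge5$. Let $p$ be the neighbor of $v$ on $P_v$. One of $s$ and $t$, say $s$, is at distance at least $3$ from $p$ in $H$. The vertices of $P_s$ and $P_v-v$ induce a connected subgraph of $H$, which contains an induced path $P$ from $s$ to $p$. This path has length at least $3$, and $v$ is adjacent to both of its ends. By Observation~\ref{obs:apex}, there is an obstruction within $V(P)\cup\{v\}$. Its weight is at most $\delta(s)+\delta(v)<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We look for a fractional modulator $w$ with $w(G)\le k$ and $w(U)=0$. The indicator function of a solution disjoint from $U$ is one, so we are done if there is none. The ellipsoid method solves this linear program in polynomial time, provided that a violated constraint can be found in polynomial time~\cite{GLS}. Small obstructions can be enumerated. To find a lightest induced cycle of length at least $5$, try every induced path $svt$, delete the common neighbors of $s$ and $t$ and all neighbors of $v$ other than $s$ and $t$, and compute a lightest path from $s$ to $t$. This path may be taken to be induced, and $v$ closes it to a lightest such cycle through $svt$.

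We now round $w$. Let $S$ be the set of vertices of weight at least $\frac16$, and let $R:=G-S$. Then $\abs S\le6k$, and $R$ has no small obstruction. While $R$ is non-empty, we perform the following round. Choose a root $r$ in $R$, compute $\delta$ in $R$, and consider the balls
\[B_\rho:=\{v\in V(R):\delta(v)\le\rho\}\qquad\text{for }\tfrac14\le\rho<\tfrac12.\]
Each of them contains $r$, and induces a distance-hereditary graph by Lemma~\ref{lem:ball}. Every $v\in N_R(B_\rho)$ satisfies
\begin{equation}\label{eq:interval}
\delta(v)-w(v)\le\rho<\delta(v).
\end{equation}
So for a uniformly random $\rho$, a vertex $v$ lies in $N_R(B_\rho)$ with probability at most $4w(v)$, and some $\rho$ satisfies $\abs{N_R(B_\rho)}\le4k$. We find it by trying the at most $\abs{V(R)}$ distinct balls. We add $N_R(B_\rho)$ to $S$ and delete $N_R[B_\rho]$ from $R$.

At the end, the components of $G-S$ are the chosen balls, so $S$ is a DH-modulator. By~\eqref{eq:interval}, all vertices of $S$ have positive weight, so $S\cap U=\emptyset$. If a round adds a vertex $v$ to $S$, then the set deleted in that round contains a path from $r$ to $v$, and so has weight at least $\delta(v)>\frac14$. There are at most $4k$ such rounds, and hence $\abs S\le6k+4k\cdot4k$.
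\end{proof}

\section{Good modulator and protected set}\label{sec:frame}

We next compute a DH-modulator $S$ with some slack, and a set $Z$ that the reduction rules will never touch. A \emph{frame} of an instance $(G,k)$ is a pair $(S,Z)$ with $S\subseteq Z\subseteq V(G)$ and the following properties.
\begin{enumerate}
\item[(F1)] Every obstruction has at least two vertices in $S$.
\item[(F2)] If $X\subseteq V(G)$, $\abs X\le k$, and $G[Z\setminus X]$ is distance-hereditary, then $X$ meets every small obstruction of $G$, and $X$ meets $V(F)\cap S$ for every obstruction $F$ of $G$ with $\abs{V(F)\cap S}=2$.
\end{enumerate}
Property (F1) says that $S$ is a \emph{good} DH-modulator in the sense of~\cite{KK}.

\begin{PROP}\label{prop:frame}
Given an instance $(G,k)$, one can in polynomial time either decide it, or compute an equivalent instance with parameter at most $k$ together with a frame $(S,Z)$ such that $\abs S\le\abs Z=O(k^6)$.
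\end{PROP}
\begin{proof}
We apply Theorem~\ref{thm:approx} in three stages, and say that a call \emph{fails} if it certifies that no solution is disjoint from $U$.
\begin{enumerate}[(1)]
\item Compute a DH-modulator $S_0$ with $U=\emptyset$. If the call fails, or if $k=0$, then the instance is decided.
\item For each $x\in S_0$, compute a DH-modulator $S_x$ with $U=\{x\}$. If a call fails, then every solution contains $x$, and we restart with $(G-x,k-1)$.
\item For each $x\in S_0$ and $y\in S_x$, compute a DH-modulator $S_{xy}$ with $U=\{x,y\}$. If the call fails, then every solution meets $\{x,y\}$, and we call this pair \emph{forced}.
\end{enumerate}
Let $S$ be the union of all these DH-modulators. Each has $O(k^2)$ vertices, so $\abs S=O(k^6)$. Obtain $G^+$ from $G$ by joining the two vertices of each forced pair by $k+2$ paths of length $3$, each with two new internal vertices. Apply Lemma~\ref{lem:sunflower} to the vertex sets of the small obstructions of $G^+$, and let $Z$ be the union of $S$ and the members of $\mathcal F'$.

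New vertices have degree $2$, so an obstruction containing a new vertex contains the corresponding forced pair. Hence every solution of $(G,k)$ is a solution of $(G^+,k)$. As $G$ is an induced subgraph of $G^+$, the two instances are equivalent.

We check that $(S,Z)$ is a frame of $(G^+,k)$. An obstruction without new vertices contains some $x\in S_0$ and some $y\in S_x$, and also a vertex of $S_{xy}$ unless $\{x,y\}$ is forced. Thus every obstruction of $G^+$ contains a forced pair or three vertices of $S$, which gives (F1). A set $X$ as in (F2) meets all members of $\mathcal F'$, and hence all small obstructions. It remains to see that $X$ meets each forced pair $\{x,y\}$. Two of the paths added for this pair have no internal vertex in $X$. Together they induce a $6$-cycle or a domino, so $X$ contains $x$ or $y$.
\end{proof}

\section{Irrelevant Vertex Rule}\label{sec:irrelevant}

From now on, $(G,k)$ is an instance with a frame $(S,Z)$. For distinct $x,y\in S$, let $G_{xy}:=G-(S\setminus\{x,y\})$. The pair $\{x,y\}$ is \emph{linked} if $G_{xy}$ is distance-hereditary and contains a path from $x$ to $y$. The \emph{layers} of a linked pair are the layers from $x$ to $y$ in $G_{xy}$. A layer is \emph{thin} if it has at most $k+1$ vertices.

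\begin{RRULE}\label{rule:delete}
If a vertex $v\notin Z$ lies in no thin layer of any linked pair, then delete $v$.
\end{RRULE}

A rule is \emph{safe} if it yields an equivalent instance of which $(S,Z)$ is again a frame.

\begin{LEM}\label{lem:delete}
Reduction Rule~\ref{rule:delete} is safe.
\end{LEM}
\begin{proof}
Deleting $v$ creates no obstruction and does not change $G[Z]$, so $(S,Z)$ remains a frame. It suffices to show that every solution $X$ of $(G-v,k)$ is a solution of $(G,k)$. Suppose that $G-X$ has an obstruction $F$. Then $v\in V(F)$. Since $G[Z\setminus X]$ is distance-hereditary, (F1) and (F2) show that $F$ is a long hole with at least three vertices in $S$.

Follow $F$ from $v$ in both directions up to the first vertices $x$ and $y$ of $S$. As $F$ has a third vertex in $S$, this gives an induced path $P$ from $x$ to $y$ in $G_{xy}$. An obstruction of $G_{xy}$ would meet $S$ exactly in $\{x,y\}$ by (F1), and (F2) excludes this because $x,y\notin X$. So $\{x,y\}$ is linked.

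By Lemma~\ref{lem:layers}, $v$ lies in a layer $L$ of this pair, and both neighbors of $v$ on $P$ are adjacent to all of $L$. Since $L$ is not thin, it has a vertex $v'\notin X\cup\{v\}$. Now $v'$ is adjacent to both ends of the induced path $F-v$. By Observation~\ref{obs:apex}, $G-v-X$ is not distance-hereditary, a contradiction.
\end{proof}

\section{Bounding the number of layers}\label{sec:layers}

It remains to bound the number of layers of a linked pair. We give a rule that removes one layer, and then show that it applies whenever there are many layers.

\subsection{Shortening a chain}

A \emph{chain} in $G$ is a sequence $A_1,\ldots,A_m$ of disjoint non-empty $P_4$-free modules such that $N_G(A_i)=A_{i-1}\cup A_{i+1}$ for $1<i<m$.

\begin{LEM}\label{lem:chain}
Let $A_1,\ldots,A_m$ be a chain with $m\ge7$. Every obstruction that meets $A_2\cup\cdots\cup A_{m-1}$ is a long hole with exactly one vertex in each of $A_1,\ldots,A_m$.
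\end{LEM}
\begin{proof}
By Observation~\ref{obs:module}, the obstruction has at most one vertex in each $A_i$. Its minimum degree is at least $2$, so if it meets $A_i$ with $1<i<m$, then it meets both $A_{i-1}$ and $A_{i+1}$. Hence it meets all $m\ge7$ sets, and is not small.
\end{proof}

\begin{RRULE}\label{rule:shorten}
Suppose that eight consecutive layers $A_1,\ldots,A_8$ of a linked pair are disjoint from $Z$ and form a chain in $G$. Reverse their order if necessary so that $\abs{A_4}\le\abs{A_5}$. Delete $A_5$ and add all edges between $A_4$ and $A_6$.
\end{RRULE}

\begin{LEM}\label{lem:shorten}
Reduction Rule~\ref{rule:shorten} is safe.
\end{LEM}
\begin{proof}
Let $G'$ be the new graph. Since $G-(A_4\cup A_5)=G'-A_4$, the obstructions avoiding $A_4\cup A_5$ are the same in both graphs. The seven remaining sets form a chain in $G'$, so Lemma~\ref{lem:chain} describes all other obstructions.
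\begin{enumerate}[(i)]
\item An obstruction of $G$ meeting $A_4\cup A_5$ is a long hole. Removing its vertex in $A_5$ leaves the vertex set of a long hole of $G'$.
\item An obstruction of $G'$ meeting $A_4$ is a long hole. Adding any one vertex of $A_5$ gives the vertex set of a long hole of $G$.
\end{enumerate}
By (i), every solution of $(G',k)$ is a solution of $(G,k)$. Conversely, let $X$ be a solution of $(G,k)$. If $A_5\not\subseteq X$, then $X\setminus A_5$ is a solution of $(G',k)$ by (ii). If $A_5\subseteq X$, then $(X\setminus A_5)\cup A_4$ has at most $k$ vertices and meets every obstruction of $G'$.

Finally, (ii) shows that every small obstruction of $G'$ is an obstruction of $G$, and that every obstruction of $G'$ meets $S$ in the same set as some obstruction of $G$. Since $G'[Z]=G[Z]$, both (F1) and (F2) are preserved.
\end{proof}

\subsection{Finding a chain}

The idea is that each vertex of $Z$ can interfere with only one short stretch of layers. Away from these stretches, Reduction Rule~\ref{rule:delete} has removed everything that was attached to the layers.

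\begin{PROP}\label{prop:length}
If neither reduction rule applies, then $\dist_{G_{xy}}(x,y)<12(\abs Z+1)$ for every linked pair $\{x,y\}$.
\end{PROP}
\begin{proof}
Let $H:=G_{xy}$, let $L_0,\ldots,L_d$ be the layers from $x$ to $y$, and suppose that $d\ge12(\abs Z+1)$. For $i\in\{0,12,24,\ldots,12\abs Z\}$, let $W_i$ be the vertex set of the component of $H-(L_i\cup L_{i+11})$ that contains the connected set $L_{i+1}\cup\cdots\cup L_{i+10}$. By Lemma~\ref{lem:layers}(b), $W_i$ meets no layer besides these ten. In particular, it contains neither $x$ nor $y$, so $W_i\cap S=\emptyset$.

\begin{CLAIM}\label{clm:window}
For some $i$, we have $W_i\cap Z=\emptyset$ and $N_G(W_i)\subseteq L_i\cup L_{i+11}$.
\end{CLAIM}
\begin{proofofclaim}
Let $i<j$, and let $Q$ be a path from $W_i$ to $W_j$ in $H$. The connected set $W_i\cup V(Q)\cup W_j$ contains a path from $L_{i+1}$ to $L_{j+1}$, so it meets $L_{i+11}$ and $L_{i+12}$. These two layers avoid $W_i\cup W_j$, and hence $Q$ has length at least $3$. In particular, the sets $W_i$ are pairwise disjoint.

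All the sets $W_i$ lie in the component of $G-S$ containing $L_1\cup\cdots\cup L_{d-1}$. If a vertex $z\in S$ had neighbors in two of them, then a shortest path in $G-S$ between these neighbors would have length at least $3$. By Observation~\ref{obs:apex}, some obstruction would have no vertex in $S\setminus\{z\}$, contrary to (F1).

So each vertex of $S$ has neighbors in at most one $W_i$, and each vertex of $Z\setminus S$ belongs to at most one $W_i$. Among these $\abs Z+1$ sets, one contains no vertex of $Z$ and has no neighbor in $S$. All its neighbors then belong to $H$, and hence to $L_i\cup L_{i+11}$.
\end{proofofclaim}

Fix $i$ as in Claim~\ref{clm:window}.

\begin{CLAIM}\label{clm:clean}
If $i+2\le a\le i+9$, then $N_G(L_a)\subseteq L_0\cup\cdots\cup L_d$.
\end{CLAIM}
\begin{proofofclaim}
Suppose that $u\in N_G(L_a)$ lies in none of $L_0,\ldots,L_d$. By Claim~\ref{clm:window}, we have $u\in W_i$, and so $u\notin Z$. Since Reduction Rule~\ref{rule:delete} does not apply, $u$ lies in a layer of some linked pair, and hence on an induced path of $G$ with both ends in $S$. Follow this path from $u$ in both directions up to the first vertices outside $W_i$. We obtain an induced path $Q$ of $H$ that has $u$ as an internal vertex and both ends in $L_i\cup L_{i+11}$.

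By Lemma~\ref{lem:layers}(b) and the choice of $u$, the ends of $Q$ lie in the same layer. They have a common neighbor in $H$ by Lemma~\ref{lem:layers}(a), so $Q$ has length $2$. Thus $u$ has a neighbor in $L_i$ or in $L_{i+11}$. In the first case,
\[\dist_H(x,u)\le i+1\qquad\text{and}\qquad\dist_H(u,y)\le 1+d-a\le d-(i+1),\]
so $u\in L_{i+1}$. In the second case, symmetrically, $u\in L_{i+10}$. Both contradict the choice of $u$.
\end{proofofclaim}

By Claim~\ref{clm:clean} and Lemma~\ref{lem:layers}(a), each $L_a$ with $i+2\le a\le i+9$ is a module of $G$ with neighborhood $L_{a-1}\cup L_{a+1}$. It is $P_4$-free, as otherwise a vertex of $L_{a+1}$ would complete a gem in $H$. These eight layers form a chain inside $W_i$, which avoids $Z$. So Reduction Rule~\ref{rule:shorten} applies, a contradiction.
\end{proof}

\section{Polynomial kernel for \dhd}\label{sec:total}

We can now put the pieces together.

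\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:frame}. If it decides the instance, output an equivalent instance of constant size. Otherwise we have an equivalent instance with a frame $(S,Z)$, and we apply Reduction Rules~\ref{rule:delete} and~\ref{rule:shorten} as long as possible, recomputing the linked pairs and their layers after each step. By Lemmas~\ref{lem:delete} and~\ref{lem:shorten}, this preserves the answer and the frame.

Each step removes at least one vertex and takes polynomial time. Indeed, distance-hereditary graphs are recognized by Theorem~\ref{thm:approx} with $k=0$ and $U=\emptyset$, and layers are found by breadth-first search.

In the final graph, every vertex outside $Z$ lies in a thin layer of a linked pair. By Proposition~\ref{prop:length}, each linked pair has at most $12(\abs Z+1)$ layers. The number of vertices is therefore at most
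\begin{equation}\label{eq:size}
\abs Z+\binom{\abs S}{2}\cdot12(\abs Z+1)\cdot(k+1),
\end{equation}
which is $O(k^{19})$ because $\abs S\le\abs Z=O(k^6)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

In Section~\ref{sec:approx} we chose the radii by plain averaging. The usual volume argument of~\cite{GVY} does better, and the rest of the proof needs no change.

\begin{PROP}
For $k\ge1$, the bound in Theorem~\ref{thm:approx} can be replaced by $6k+4k\ln(4k)$. Consequently, \sdhd\ has a kernel with $O(k^{13}\log^6k)$ vertices.
\end{PROP}
\begin{proof}
The sets deleted in different rounds are disjoint, so it suffices to show that in each round some ball satisfies
\[\abs{N_R(B_\rho)}\le4\ln(4k)\cdot w(N_R[B_\rho]).\]
We may assume that $N_R(B_{1/4})\ne\emptyset$. Let $\varphi(\rho)$ be the sum, over all $v$ with $\delta(v)<\infty$, of the length of $[\delta(v)-w(v),\delta(v))\cap[0,\rho)$. This function is continuous and piecewise linear. For $\frac14\le\rho<\frac12$, only vertices of $N_R[B_\rho]$ contribute, so $\varphi(\rho)\le w(N_R[B_\rho])$. By~\eqref{eq:interval}, we also have $\varphi'(\rho)\ge\abs{N_R(B_\rho)}$ wherever the derivative exists.

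The intervals along a lightest path from $r$ to a vertex of $N_R(B_{1/4})$ cover $[0,\frac14)$, so $\varphi(\frac14)\ge\frac14$. As $\varphi(\frac12)\le k$, the integral of $\varphi'/\varphi$ over $[\frac14,\frac12]$ is at most $\ln(4k)$. Hence $\varphi'(\rho)\le4\ln(4k)\varphi(\rho)$ for some $\rho\in(\frac14,\frac12)$, as required.

The proof of Proposition~\ref{prop:frame} now gives $\abs S=O(k^3\log^3k)$ and $\abs Z=O(k^6)$, and the bound on the kernel follows from~\eqref{eq:size}.
\end{proof}

Trying $k=0,1,2,\ldots$ turns this into an $O(\log\mathsf{opt})$-approximation algorithm for a smallest DH-modulator. As far as we know, the existence of a constant-factor approximation is still open; see~\cite{AKL}.

The count in~\eqref{eq:size} treats all linked pairs separately, although their layers may largely coincide. It would be interesting to know how close one can get to the $O(k^5)$ vertices known for deletion to Ptolemaic graphs~\cite{TsurP}.

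\begin{thebibliography}{99}

\bibitem{ALMSZ} A.~Agrawal, D.~Lokshtanov, P.~Misra, S.~Saurabh, and M.~Zehavi. Polylogarithmic approximation algorithms for weighted-$\mathcal F$-deletion problems. arXiv:1707.04908, 2017.

\bibitem{AMSZ} A.~Agrawal, P.~Misra, S.~Saurabh, and M.~Zehavi. Interval vertex deletion admits a polynomial kernel. In \emph{Proc.\ SODA 2019}, 1711--1730.

\bibitem{AKL} J.~Ahn, E.~J. Kim, and E.~Lee. Towards constant-factor approximation for chordal/distance-hereditary vertex deletion. \emph{Algorithmica}, 84(7):2106--2133, 2022.

\bibitem{BM} H.-J. Bandelt and H.~M. Mulder. Distance-hereditary graphs. \emph{J. Combin. Theory Ser. B}, 41(2):182--208, 1986.

\bibitem{CMR} B.~Courcelle, J.~A. Makowsky, and U.~Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. \emph{Theory Comput. Syst.}, 33(2):125--150, 2000.

\bibitem{EGK} E.~Eiben, R.~Ganian, and O.~Kwon. A single-exponential fixed-parameter algorithm for distance-hereditary vertex deletion. \emph{J. Comput. System Sci.}, 97:121--146, 2018.

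\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{ENSZ} G.~Even, J.~Naor, B.~Schieber, and L.~Zosin. Approximating minimum subset feedback sets in undirected graphs with applications. \emph{SIAM J. Discrete Math.}, 13(2):255--267, 2000.

\bibitem{FSV} F.~V. Fomin, S.~Saurabh, and Y.~Villanger. A polynomial kernel for proper interval vertex deletion. \emph{SIAM J. Discrete Math.}, 27(4):1964--1976, 2013.

\bibitem{GVY} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.}, 25(2):235--251, 1996.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{JP} B.~M.~P. Jansen and M.~Pilipczuk. Approximation and kernelization for chordal vertex deletion. \emph{SIAM J. Discrete Math.}, 32(3):2258--2301, 2018.

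\bibitem{KK} E.~J. Kim and O.~Kwon. A polynomial kernel for distance-hereditary vertex deletion. \emph{Algorithmica}, 83(7):2096--2141, 2021. Preliminary versions in \emph{Proc.\ WADS 2017} and arXiv:1610.07229; our description of the proof follows the latter.

\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM}, 46(6):787--832, 1999.

\bibitem{LY} J.~M. Lewis and M.~Yannakakis. The node-deletion problem for hereditary properties is NP-complete. \emph{J. Comput. System Sci.}, 20(2):219--230, 1980.

\bibitem{Oum} S.~Oum. Rank-width and vertex-minors. \emph{J. Combin. Theory Ser. B}, 95(1):79--100, 2005.

\bibitem{TsurP} D.~Tsur. A smaller kernel for Ptolemaic vertex deletion. arXiv:2611.01062, 2026.

\bibitem{TsurT} D.~Tsur. Transferring polynomial kernels between vertex deletion problems. arXiv:2612.21168, 2026.

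\end{thebibliography}

\end{document}
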